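\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\field}{\mathbf{k}}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\lk}{lk}

\title{Virtual Resolutions of Monomial Ideals via Subcomplexes of Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We use Koszul simplicial complexes to give a short proof of Yang's syzygy
  theorem for monomial ideals on complete simplicial toric varieties.
\end{abstract}
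\maketitle

\section{Introduction}

The syzygies of a monomial ideal can be studied one multidegree at a time, and
in each multidegree they are the homology of a finite simplicial complex. A
bound on projective dimension is therefore a vanishing statement in topology.
We apply this principle to virtual resolutions, which Berkesch, Erman, and
Smith introduced as a more flexible replacement for free resolutions over Cox
rings.

\begin{definition*}[{\cite[Definition~1.1]{BES20}}]
  Let $S$ be the Cox ring of a smooth toric variety. A complex of graded free
  $S$-modules is a \emph{virtual resolution} of a graded module $M$ if its
  sheafification resolves the sheaf $\widetilde{M}$.
\end{definition*}

They showed that on a product of projective spaces there are virtual
resolutions no longer than the dimension of the variety, and asked whether this
persists on other toric varieties. If $B$ is the irrelevant ideal and
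$I=J:B^\infty$, then any free resolution of $S/J$ virtually resolves $S/I$. For
monomial ideals the question was thus settled by the following theorem of Yang,
which is the result we reprove.

\begin{theorem}[\cite{Yan21}]
  \label{thm:main}
  Let $S$ be the Cox ring of a complete simplicial normal toric variety of
  dimension $n$, and let $B$ be the irrelevant ideal. For every non-irrelevant
  $B$-saturated monomial ideal $I\subseteq S$ there is a monomial ideal $J$
  such that $J:B^\infty=I$ and $\pdim S/J\leq n$.
\end{theorem}

Virtual resolutions of length at most $n$ were later obtained for arbitrary
finitely generated graded modules on smooth projective toric varieties by
Hanlon, Hicks, and Lazarev \cite{HHL24}, and Brown and Erman \cite{BE24} gave a
short proof. These results come from resolving the diagonal. They assume
projectivity and do not assert that the resulting complex resolves a quotient
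by a monomial ideal, so they do not contain Theorem~\ref{thm:main}. The only
earlier proof of it that we know is the original one.

That proof builds a resolution. It labels part of the cell complex dual to the
fan by monomial ideals, computes the intersections of the labels, bounds their
depths, shows that a family of subcomplexes is contractible, and passes to the
total complex of a double complex. We need none of these steps. We fix one ray
$\tau$, take
\[J=I\cap (B:x_\tau^\infty)^{[k]}\]
for large $k$, and observe that \emph{every Koszul simplicial complex of $J$ is
either acyclic or a proper subcomplex of an $(n-1)$-sphere}. This is
Lemma~\ref{lem:sphere}, and the theorem follows at once. The only result we use
from commutative algebra is the standard formula for Betti numbers recalled in
Section~\ref{sec:koszul}.

\section{Acknowledgments}

The ideas of using a bracket power and of singling out one ray are Yang's, and
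$J$ turns out to be the ideal of \cite{Yan21} written in closed form
(Remark~\ref{rem:same}). Yang in turn was guided by the treatment of points in
\cite{BES20}. The way links arise in Lemma~\ref{lem:sphere} is modeled on the
Eagon--Reiner form of Hochster's formula, as presented in
\cite[Theorem~2.4]{BCP99}. What this note adds is the closed form and the
embedding in a sphere.

\section{Notations and Conventions}

Throughout, $\Sigma$ is a complete simplicial fan in $\bbR^n$ and $V$ is its
set of rays. We assume $n\geq 1$, since for $n=0$ the Cox ring is a field.
Identifying each cone with its set of rays makes $\Sigma$ a simplicial complex
on $V$. The Cox ring is $S=\field[x_\rho \mid \rho\in V]$ for a field $\field$,
and $B=\langle x_{\widehat{\sigma}}\mid \sigma\in\Sigma\rangle$, where
$x_{\widehat{\sigma}}=\prod_{\rho\notin\sigma}x_\rho$. The bracket power
$C^{[k]}$ of a monomial ideal $C$ is generated by the $k$-th powers of the
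monomials in $C$.

For $b\in\bbN^V$ and $F\subseteq V$, the vector $b-F$ is obtained by
subtracting $1$ from the coordinates indexed by $F$. A monomial with a negative
exponent belongs to no ideal of $S$.

For a nonempty finite set $U$, let $\partial U$ be the complex of proper
subsets of $U$. The link of $W\in\Sigma$ is
$\lk W=\{G\subseteq V\setminus W\mid W\cup G\in\Sigma\}$. The faces of a join
$K*L$ are the pairs $(F,G)$ with $F\in K$ and $G\in L$. In particular, a vertex
common to $K$ and $L$ gives \emph{two} vertices of the join. By a sphere we
mean a triangulated sphere, and $\{\emptyset\}$ is the sphere of dimension $-1$.

\section{Koszul Simplicial Complexes}
\label{sec:koszul}

The \emph{Koszul simplicial complex} of a monomial ideal $J$ in degree
$b\in\bbN^V$ is
\[K^b(J)=\{F\subseteq V\mid x^{b-F}\in J\}.\]
Its augmented chain complex is the degree $b$ part of the Koszul complex on the
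variables with coefficients in $J$. This gives the following formula, which
goes back to Hochster.

\begin{theorem*}[{\cite[Theorem~2.2]{BCP99}, \cite[Theorem~1.34]{MS05}}]
  The multigraded Betti numbers of a monomial ideal $J$ are
  \[\beta_{i,b}(J)=\dim_\field\widetilde{H}_{i-1}(K^b(J);\field).\]
\end{theorem*}

Call $\rho$ an \emph{apex} of a complex $K$ if $F\cup\{\rho\}\in K$ for all
$F\in K$. We use three standard facts from topology.
\begin{enumerate}
\item[(T1)] A complex with an apex has no reduced homology, since it is
  contractible or has no faces at all.
\item[(T2)] A proper subcomplex of an $(n-1)$-sphere has $\widetilde{H}_j=0$
  for all $j\geq n-1$, since a nonzero reduced $(n-1)$-cycle on the sphere
  involves every facet.
\item[(T3)] For $W\in\Sigma$, the complex $\lk W$ is a sphere of dimension
  $n-|W|-1$, since the cones containing $W$ project to a complete simplicial
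  fan in $\bbR^n/\operatorname{span}W$. The complex $\partial U$ is a sphere of
  dimension $|U|-2$. The join of spheres of dimensions $p$ and $q$ is a sphere
  of dimension $p+q+1$.
\end{enumerate}

\section{A Short Resolution from a Single Bracket Power}

Let $I$ be a $B$-saturated monomial ideal. Fix a ray $\tau$ and a positive
integer $k$ larger than every exponent in the minimal generators of $I$.

\begin{definition}
  Let
  $J=I\cap\big\langle x_{\widehat{\sigma\cup\{\tau\}}}^{\,k}\mid
  \sigma\in\Sigma\big\rangle=I\cap(B:x_\tau^\infty)^{[k]}$. Equivalently,
  \begin{equation}
    \label{eq:J}
    x^a\in J\iff x^a\in I\ \text{ and }\
    \{\rho\neq\tau\mid a_\rho<k\}\in\Sigma.
  \end{equation}
\end{definition}

We first record what saturation says about monomials.

\begin{lemma}
  \label{lem:saturated}
  Let $b\in\bbN^V$ and $U\subseteq V$. If $x^{b-U}\notin I$, then
  $x^{b-\sigma}\notin I$ for some cone $\sigma\subseteq U$ of $\Sigma$.
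\end{lemma}
\begin{proof}
  If $b_\rho=0$ for some $\rho\in U$, take $\sigma=\{\rho\}$. Otherwise
  $x^{b-U}$ lies in $S$ but not in $I=I:B$, so
  $x_{\widehat{\gamma}}\,x^{b-U}\notin I$ for some $\gamma\in\Sigma$. This
  monomial is a multiple of $x^{b-(U\cap\gamma)}$, so $\sigma=U\cap\gamma$
  works.
\end{proof}

\begin{lemma}
  \label{lem:sphere}
  For every $b\in\bbN^V$, the complex $K=K^b(J)$ has an apex or is isomorphic
  to a proper subcomplex of an $(n-1)$-sphere.
\end{lemma}
\begin{proof}
  Suppose that $K$ has no apex. Then $b_\rho\leq k$ for all $\rho$, because
  \eqref{eq:J} does not distinguish between exponents that are at least $k$,
  and so any $\rho$ with $b_\rho>k$ is an apex. Put
  \[W=\{\rho\neq\tau\mid b_\rho<k\},\qquad U=W\cup\{\tau\}.\]
  Outside $U$ every coordinate of $b$ equals $k$, and lowering an exponent from
  $k$ to $k-1$ does not affect membership in $I$. So for $F\subseteq U$ and
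  $G\subseteq V\setminus U$, condition \eqref{eq:J} reads
  \begin{equation}
    \label{eq:split}
    F\cup G\in K\iff x^{b-F}\in I\ \text{ and }\ W\cup G\in\Sigma.
  \end{equation}
  Since $\tau$ is not an apex, we must have $W\in\Sigma$ (or else $K$ has no
  faces) and $x^{b-U}\notin I$ (or else $x^{b-F}\in I$ for all $F\subseteq U$).
  Hence $F\cup G\mapsto(F,G)$ embeds $K$ in
  \[\partial U*\lk W,\]
  which by (T3) is a sphere of dimension $(|W|-1)+(n-|W|-1)+1=n-1$.

  It remains to find a face of this sphere outside the image.
  Lemma~\ref{lem:saturated} gives a cone $\sigma\subseteq U$ with
  $x^{b-\sigma}\notin I$. If $\sigma\neq U$, then $(\sigma,\emptyset)$ is such
  a face, by \eqref{eq:split}. If $\sigma=U$, then $W\cup\{\tau\}\in\Sigma$, so
  $\tau$ is a vertex of $\lk W$. In this case $(\emptyset,\{\tau\})$ is such a
  face, because $G\subseteq V\setminus U$ never contains $\tau$.
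\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We have $B^{[k]}I\subseteq J\subseteq I$, and $B^{[k]}$ contains a power of
  $B$. Therefore $I\subseteq J:B^\infty\subseteq I:B^\infty=I$.

  By Lemma~\ref{lem:sphere}, (T1), and (T2), we have
  $\beta_{i,b}(J)=\dim_\field\widetilde{H}_{i-1}(K^b(J);\field)=0$ for all
  $i\geq n$ and all $b$. Thus $J$ has a free resolution of length at most
  $n-1$, and $\pdim S/J\leq n$.
\end{proof}

\begin{remark}
  \label{rem:same}
  Although the proof does not use this, $J$ is the ideal constructed in
  \cite{Yan21}. That ideal is the sum, over the maximal cones $\sigma$ with
  $\tau\notin\sigma$, of
  \[x_{\widehat{U}}^{\,k}\cdot\bigcap_{\gamma\in\Sigma,\ \gamma\subseteq U}
    (I:x_{\widehat{\gamma}}^\infty),\qquad\text{where }U=\sigma\cup\{\tau\}.\]
  Saturating the equality
  $I=\bigcap_{\gamma\in\Sigma}(I:x_{\widehat{\gamma}}^\infty)$ by
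  $x_{\widehat{U}}$ shows that the displayed intersection is
  $I:x_{\widehat{U}}^\infty$, so the summand is
  $I\cap\langle x_{\widehat{U}}^{\,k}\rangle$. These summands add up to $J$,
  because in a complete simplicial fan every cone omitting $\tau$ lies in a
  maximal cone omitting $\tau$.
\end{remark}

\begin{example}
  On $\bbP^1\times\bbP^1$, with $S=\field[x_0,x_1,y_0,y_1]$, the ideal
  $I=\langle x_0,y_0\rangle\cap\langle x_1,y_1\rangle$ of two torus-fixed
  points has $\pdim S/I=3$. Name the rays by their variables, and take
  $\tau=x_0$ and $k=2$. Then
  \[J=I\cap\langle y_0^2,y_1^2\rangle
     =\langle x_1y_0^2,\ y_0^2y_1,\ y_0y_1^2,\ x_0y_1^2\rangle.\]
  For $x^b=y_0^2y_1^2$ we get $W=\{x_1\}$ and $U=\{x_0,x_1\}$. The sphere
  $\partial U*\lk W$ is the $4$-cycle $x_0,y_0,x_1,y_1$, and $K^b(J)$ consists
  of the two vertices $y_0$ and $y_1$. This accounts for one of the three first
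  syzygies in the minimal free resolution
  \[0\rightarrow S^3\rightarrow S^4\rightarrow S\rightarrow S/J\rightarrow 0,\]
  which gives a virtual resolution of $S/I$ of length $2$.
\end{example}

\end{document}
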